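\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{\textbf{Helfrich Spheres With and Without Axial Symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\'opez, Palmer and P\'ampano conjectured that every embedded axially symmetric Helfrich sphere has a plane of symmetry orthogonal to its axis. We prove this conjecture and classify these surfaces: for positive spontaneous curvature there is exactly one with any given number of bulges, and for negative spontaneous curvature there are none. We then show that the classification needs both of its hypotheses. There are infinitely many axially symmetric Helfrich spheres with self-intersections, and infinitely many embedded Helfrich spheres which are not axially symmetric.
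\end{abstract}

\section{Introduction}

A lipid bilayer placed in water closes up into a vesicle whose shape is governed by its resistance to bending. In the model of Helfrich \cite{H}, the membrane is a closed surface $\Sigma$ with mean curvature $H$. Up to a constant factor and a topological term, its energy is
$$\mathcal{H}[\Sigma]:=\int_\Sigma (H+c_o)^2\,d\Sigma\,,$$
where the spontaneous curvature $c_o$ measures the asymmetry between the two sides of the membrane. The critical points of $\mathcal H$, with no constraint on area or volume, are the \emph{Helfrich surfaces}, and those of genus zero are the \emph{Helfrich spheres}. They are the solutions of
\begin{equation}\label{EL}
\Delta H+2(H+c_o)\left(H(H-c_o)-K\right)=0\,,
\end{equation}
where $K$ is the Gaussian curvature.

For $c_o=0$, Bryant's classification \cite{B} shows that embedded critical spheres are round. Much less is known for $c_o\neq0$. The direct method produces minimizers under constraints \cite{MS}, the explicit biconcave solutions of \cite{NOO} are singular at their poles, and one of the first integrals of the axially symmetric Willmore equation is lost \cite{Tu}.

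Palmer and P\'ampano \cite{PP2} found that a non-round axially symmetric Helfrich sphere, suitably placed, satisfies the \emph{reduced membrane equation}
\begin{equation}\label{RME}
H+c_o=-\frac{\nu_3}{z}\,,
\end{equation}
where $\nu_3$ is the vertical component of the unit normal $\nu$. L\'opez, Palmer and P\'ampano \cite[Theorem 4.1]{LPP} then characterized these spheres as the solutions of \eqref{RME} on which $H+c_o$ has mean value zero. They computed examples numerically, and the computations pointed to an infinite discrete family. For embedded surfaces, which is their standing assumption, they conjectured that
\begin{equation}\label{halves}
\int_{\Sigma\cap\{z>0\}}(H+c_o)\,d\Sigma=\int_{\Sigma\cap\{z<0\}}(H+c_o)\,d\Sigma=0\,,
\end{equation}
so that $\{z=0\}$ is always a plane of symmetry \cite[Remark 2.1 and Conjecture 5.3]{LPP}.

In this paper we prove this conjecture and determine all the solutions. Theorem \ref{main} states that, for $c_o>0$ and each $k\geq1$, there is exactly one embedded axially symmetric Helfrich sphere with $k$ bulges, and that it is mirror symmetric. For $c_o<0$ there are none. The proof begins in Section 2, where we rewrite \eqref{RME} as a system which is regular at $z=0$. In Section 3 we find variables in which this system is cooperative. A comparison argument then shows that the boundary data at $z=0$ move along a strictly monotone spiral as the height of the pole grows (Theorem \ref{spiral}).

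We next ask whether the hypotheses of the classification are needed. In Theorem \ref{immersed} we obtain a second infinite family of axially symmetric Helfrich spheres, all with self-intersections. These examples are mirror symmetric too, but we do not prove that every self-intersecting solution is. In Theorem \ref{three} we construct infinitely many embedded Helfrich spheres with three arms and no axis of revolution. They are obtained by attaching long axially symmetric discs to a constant mean curvature surface with three ends, whose embeddedness is proved in the Appendix.

\section{Regularized Membrane Equation}

All immersions are smooth, and the unit sphere with its outward normal has $H=-1$. We assume $c_o\neq0$. Reversing $\nu$ changes the sign of $c_o$, and a dilation changes its size. In all proofs we therefore take $c_o=1$, without assuming that $\nu$ points outward. With
$$h:=-(H+1)\,,\qquad L:=\Delta+\lVert d\nu\rVert^2\,,$$
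equation \eqref{RME} reads $\nu_3=zh$ and equation \eqref{EL} reads
\begin{equation}\label{ELh}
Lh=2(1+h)h^2\,.
\end{equation}
The only round solution is the unit sphere with its outward normal.

Let $(r(s),z(s))$ be the generating curve of a surface of revolution, with the arc length $s$ measured from a pole. After a reflection in $\{z=0\}$ we may assume that $\nu_3=1$ at this pole. We write $r'=\cos\theta$, $z'=-\sin\theta$ and $\nu=(\sin\theta,\cos\theta)$, with $\theta(0)=0$, and we set $\kappa:=\sin\theta/r$. Then $-2H=\theta'+\kappa$, and $\theta'=\kappa=1+h$ at a pole.

We use the following known facts.
\begin{enumerate}
\item Helfrich surfaces are real analytic, and smooth solutions of $\nu_3=zh$ are Helfrich surfaces \cite[Proposition 4.1]{PP2}.
\item A non-round Helfrich sphere of revolution about the $z$-axis satisfies $\nu_3=zh$ after a vertical translation (\cite[Theorem 4.1]{PP2}, \cite[Lemma 4.3]{LPP}).
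\item For each $z_0\neq0$ there is a unique axially symmetric solution of $\nu_3=zh$ near a pole at height $z_0$. It is analytic and depends continuously on $z_0$ (\cite[Proposition 2.2]{PP3}, \cite[Section 3]{LPP}).
\end{enumerate}

One additional unknown removes the singularity at $z=0$.

\begin{lemma}\label{regular}
The solution with a pole at height $z_0$ extends to a maximal solution $\gamma_{z_0}$, with $r>0$ for $s>0$, of
\begin{equation}\label{sys}
r'=\cos\theta\,,\quad z'=-\sin\theta\,,\quad \theta'=2+2h-\kappa\,,\quad h'=\kappa m\,,\quad (rm)'=-2rh\,,
\end{equation}
where $m(0)=0$. Along it,
\begin{equation}\label{con}
\cos\theta=zh\,,\qquad \sin\theta=r(2+h)+zm\,.
\end{equation}
It can be continued as long as $r$ stays away from zero. If $z=m=0$ at some $s=\ell$, then $\gamma_{z_0}$ generates a non-round Helfrich sphere which is symmetric with respect to $\{z=0\}$.
\end{lemma}
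\begin{proof}
Near the pole, define $m$ by the second equation of \eqref{con}. Differentiating the first gives $zh'=(\kappa-2-h)\sin\theta=z\kappa m$. Differentiating $zrm=r\sin\theta-r^2(2+h)$ then gives $z(rm)'=-2r\cos\theta$. Thus \eqref{sys} holds near the pole. The system is analytic for $r>0$, so \eqref{con} persists. Its last two equations are linear in $(h,rm)$, which gives the statement on continuation.

If $z(\ell)=0$, then $2\theta(\ell)$ is an odd multiple of $\pi$. Hence
$$s\longmapsto\left(r,\,-z,\,2\theta(\ell)-\theta,\,h,\,-m\right)(2\ell-s)$$
also solves \eqref{sys}. If $m(\ell)=0$, it has the same data at $s=\ell$ as $\gamma_{z_0}$. The two solutions then agree, and the curve closes smoothly at $s=2\ell$.
\end{proof}

By analyticity, every non-round axially symmetric Helfrich sphere is generated by some $\gamma_{z_0}$. Along these curves we consider the functions
$$\tau:=r\sin\theta-r^2\,,\qquad V:=r^2+zrm\,,\qquad R:=\sqrt{r^2+z^2}\,,\qquad p:=\frac{rm}{2}-z\,.$$
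Direct computation from \eqref{sys} and \eqref{con} gives
\begin{gather}
m'=-h(\kappa-h)\,,\qquad \tau'=2rzh^2\,,\qquad \left(\frac Vz\right)'=\frac{r^2\sin\theta}{z^2}\,,\label{id1}\\
V=r^2(\kappa-1-h)=\frac{r^2}{2}(\kappa-\theta')=R^2-p^2+\frac{r^2m^2}{4}\,,\label{id2}\\
p'=r(\kappa-h)=\frac{2}{r}(R^2+zp)\,,\qquad R'=-\frac zR\,p'\,.\label{id3}
\end{gather}

\begin{proposition}\label{closed}
Along any $\gamma_{z_0}$ we have $p+R>0$ for $s>0$. If $\gamma_{z_0}$ generates an immersed sphere, then $z_0>0$ and the second pole lies in $\{z<0\}$. If this sphere is embedded, then $\nu$ points outward and $0<\theta<\pi$ between the poles.
\end{proposition}
\begin{proof}
By \eqref{id3}, the derivatives $(p\pm R)'=p'(1\mp z/R)$ have the sign of $p'$ wherever $r>0$. They are positive near a pole, where $\kappa-h\to1$. They are also positive wherever $|p|\le R$, since $R^2+zp>0$ there. At a pole, $p=-z=\pm R$. Hence $p+R$ is positive for small $s>0$ and cannot have a first zero.

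If the curve closes, the same argument run backwards from the second pole gives $p-R<0$. So $|p|<R$ between the poles, and both $p+R$ and $p-R$ increase. This forces $p=-R$ at the first pole and $p=R$ at the second, which proves the claim about their heights.

It also follows from \eqref{id2} that $\theta'<\kappa$. Therefore $\theta'<0$ whenever $\theta\in\pi\mathbb Z$ between the poles. Suppose that the sphere is embedded. The part of the axis above the first pole lies outside it, so $\nu$ is the outward normal. The curve and its mirror image in the axis form a simple closed curve traversed clockwise, so the final value of $\theta$ is $\pi$. Since $\theta'(0)=1+1/z_0>0$ and multiples of $\pi$ can only be crossed downwards, $\theta$ stays in $(0,\pi)$.
\end{proof}

\section{Axially Symmetric Caps}

From now on $z_0>0$. We first describe the part of $\gamma_{z_0}$ above $\{z=0\}$, and then compare these parts for different initial heights.

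\subsection{Amplitude and Phase}

The first assertion of the next lemma is contained in \cite[Theorem 3.7]{LPP}.

\begin{lemma}\label{cap}
There is a first $\ell>0$ with $z(\ell)=0$. On $(0,\ell]$,
$$0<\theta<\pi\,,\qquad \kappa>1\,,\qquad h>-1\,,\qquad \kappa>1+h\,.$$
\end{lemma}
\begin{proof}
While $z\geq0$, the function $\tau$ is positive and nondecreasing by \eqref{id1}, so $0<\tau<r<\sin\theta$. Away from the pole, $r$ and $-z'$ are thus bounded below. This gives $\ell$ and the first two inequalities. At a first point where $h=-1$, equation \eqref{con} would give $zm=\sin\theta-r>0$ and hence $h'>0$, which is impossible. Finally, $V/z$ increases from $0$ and $V(\ell)=r(\ell)^2$. So $V>0$, and the last inequality follows from \eqref{id2}.
\end{proof}

We call $\gamma_{z_0}|_{[0,\ell]}$ the \emph{cap} of height $z_0$ and write $r_*=r(\ell)$. The pair $(h,rm)$ is a nontrivial solution of a linear system, so it never vanishes. We may then define an amplitude $\rho>0$ and a phase $\psi$ by
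$$h=\rho\cos\psi\,,\qquad m=-\rho\sin\psi\,,\qquad \rho(0)=1/z_0\,,\qquad\psi(0)=0\,.$$
From $h'=\kappa m$ and $m'=-h(\kappa-h)$ we get
\begin{equation}\label{polar}
\rho'=-\rho^2\cos^2\psi\sin\psi\,,\qquad \psi'=\kappa-h\cos^2\psi\,.
\end{equation}
We also set
$$\eta:=z\rho\,,\qquad F:=m^2+4h-8\log\left(1+\frac h2\right).$$
Regarded as a function of $(\rho,\psi)$ on $\{h>-2\}$, $F$ is strictly increasing in $\rho$, because $\rho\,\partial_\rho F=2m^2+4h^2/(2+h)$. Moreover, $F=\rho^2+O(\rho^3)$ as $\rho\to0$.

\begin{lemma}\label{signs}
On $(0,\ell]$ we have $\psi'>1$, $\eta'<0$ and $F'\le0$. In particular, $\eta$ decreases from $1$ to $0$.
\end{lemma}
\begin{proof}
The first inequality follows from $\psi'\geq\min\{\kappa,\kappa-h\}$ and Lemma \ref{cap}. Equations \eqref{con} now read
\begin{equation}\label{con2}
\cos\theta=\eta\cos\psi\,,\qquad \sin\theta+\eta\sin\psi=r(2+h)\,.
\end{equation}
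Consequently,
\begin{equation}\label{eta}
\eta'=-\rho\left(\sin\theta+\eta\cos^2\psi\sin\psi\right)=-\rho\left(\sin\theta\sin^2\psi+r(2+h)\cos^2\psi\right)<0\,.
\end{equation}
Finally, using $\kappa-2-h=zm/r$,
\[F'=-2hm(\kappa-h)+\frac{4\kappa hm}{2+h}=-\frac{2zh^2m^2}{r(2+h)}\le0\,.\qedhere\]
\end{proof}

At the pole, $F\le1/z_0^2$. Since $F$ does not increase, for large $z_0$ we have
\begin{equation}\label{small}
\rho\le 2/z_0\qquad\text{on the whole cap.}
\end{equation}

\subsection{Dependence on the Initial Height}

For $\varepsilon\in[0,1)$, let $\Psi(z_0,\varepsilon)$ be the phase at the point of the cap where $\eta=\varepsilon$. Let $F_*(z_0)$ be the value of $F$ at $s=\ell$. Both functions are continuous, since $\eta'<0$. At $s=\ell$ we have $\kappa=2+h=1/r_*$, so
\begin{equation}\label{Fstar}
F_*=r_*^2\,H'(\ell)^2+\frac{4}{r_*}+8\log(2r_*)-8\,.
\end{equation}
The next result explains the spiral observed numerically in \cite[Section 5]{LPP}.

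\begin{theorem}\label{spiral}
The function $F_*$ is strictly decreasing. For each $\varepsilon\in[0,1)$, the function $\Psi(\cdot,\varepsilon)$ is strictly increasing, is smaller than $\pi/2$ for $z_0\le1/2$, and tends to infinity as $z_0\to\infty$.
\end{theorem}

The theorem rests on a comparison lemma, in which the caps are parameterized by their phase.

\begin{lemma}\label{comparison}
If two caps satisfy $\rho_1\geq\rho_2$ and $\eta_1\geq\eta_2$ at a common value $\psi_0>0$ of the phase, then they coincide.
\end{lemma}
\begin{proof}
For $|\eta|<1$ define
$$\sigma:=\sqrt{1-\eta^2\cos^2\psi}\,,\qquad \Lambda:=\frac{\sigma}{\sigma+\eta\sin\psi}\,,\qquad D:=(2+\rho\cos\psi)\Lambda-\rho\cos^3\psi\,.$$
Note that $\sigma>|\eta\sin\psi|$, so $\Lambda>0$. By \eqref{con2}, along a cap we have $\sigma=\sin\theta$, $\kappa=(2+h)\Lambda$ and $\psi'=D$. Hence
\begin{equation}\label{coop}
-\frac{d\rho}{d\psi}=\Phi_1:=\frac{\rho^2\cos^2\psi\sin\psi}{D}\,,\qquad
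-\frac{d\eta}{d\psi}=\Phi_2:=\frac{\rho\,(\sigma+\eta\cos^2\psi\sin\psi)}{D}\,.
\end{equation}
For $\psi>0$, both caps lie in the open set where $\rho>0$, $|\eta|<1$, $2+\rho\cos\psi>0$ and $D>0$. The function $D$ is affine in $\rho$. It is monotone in $\eta$, because $\partial_\eta\Lambda=-\Lambda^2\sin\psi/\sigma^3$. So this open set meets each line parallel to the $\rho$-axis or to the $\eta$-axis in an interval. On it,
$$\frac{\partial\Phi_1}{\partial\eta}=\frac{\rho^2(2+\rho\cos\psi)\Lambda^2\cos^2\psi\sin^2\psi}{\sigma^3D^2}\geq0\,,\qquad
\frac{\partial\Phi_2}{\partial\rho}=\frac{2\Lambda\,(\sigma+\eta\cos^2\psi\sin\psi)}{D^2}>0\,.$$
Kamke's theorem \cite{K} states that a smooth system in which each component of the vector field is nondecreasing in the other unknowns preserves the componentwise order of solutions. Applied to \eqref{coop}, with $-\psi$ as time, it gives $\rho_1\geq\rho_2$ and $\eta_1\geq\eta_2$ on $(0,\psi_0]$. In particular, $\rho_1(0)\geq\rho_2(0)$.

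Near the pole, $\psi=s+o(s)$ and $\theta=(1+\rho(0))s+o(s)$. Then \eqref{eta} gives
$$\eta=1-\tfrac12\rho(0)\left(2+\rho(0)\right)\psi^2+o(\psi^2)\,.$$
So $\eta_1\geq\eta_2$ forces $\rho_1(0)\le\rho_2(0)$. The two initial heights are therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spiral}]
Suppose that two caps have the same value of $F_*$. Label them so that the final phase $\psi_0$ of the second does not exceed that of the first. At the phase $\psi_0$ we have $\eta_1\geq0=\eta_2$. By Lemma \ref{signs} we also have $F_1\geq F_*=F_2$ there, and hence $\rho_1\geq\rho_2$. The caps coincide by Lemma \ref{comparison}. Thus $F_*$ is injective. Since it is continuous and $0<F_*\le1/z_0^2$, it is strictly decreasing.

If two caps have the same value of $\Psi(\cdot,\varepsilon)$, then $\eta_1=\eta_2$ at that phase, and we may label them so that $\rho_1\geq\rho_2$. So $\Psi(\cdot,\varepsilon)$ is injective too. From \eqref{polar}, \eqref{eta} and $\psi'>1$ we get $1/\rho\geq z_0-\psi$ and $-d\eta/d\psi\le2\rho$. If $\Psi<z_0$, it follows that $1-\varepsilon\le2\Psi/(z_0-\Psi)$. In any case $\Psi\geq(1-\varepsilon)z_0/3$. Hence $\Psi(\cdot,\varepsilon)$ tends to infinity and is strictly increasing.

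Finally, $R$ decreases along a cap by \eqref{id3}, so $r<z_0$. At a point where $\psi=\pi/2$, equations \eqref{con2} give $2r=1+\eta\geq1$. There is no such point if $z_0\le1/2$.
\end{proof}

\section{Classification of Embedded Axially Symmetric Helfrich Spheres}

A \emph{bulge} of a surface of revolution is a parallel on which the distance to the axis has a local maximum. Embedded surfaces are oriented by their outward normal.

\begin{theorem}\label{main}
If $c_o<0$, there is no embedded axially symmetric Helfrich sphere. If $c_o>0$, the embedded axially symmetric Helfrich spheres form, up to rigid motions, a sequence $S_1,S_2,\dots$, where $S_k$ has exactly $k$ bulges and $S_1$ is round. Each $S_k$ has $H<0$ and is symmetric with respect to a plane orthogonal to its axis. If this plane is $\{z=0\}$, then \eqref{halves} holds.
\end{theorem}
\begin{proof}
In the normalization $c_o=1$, the normal of an embedded solution points outward. This is Proposition \ref{closed} in the non-round case, and it is clear in the round case. The statement for $c_o<0$ follows.

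Let $\Sigma$ be a non-round embedded solution. By Proposition \ref{closed}, $z$ decreases strictly from a positive to a negative value. So $\Sigma$ consists of a cap and the mirror image of a second cap. The two caps have the same $r_*$. Since $\Sigma$ is smooth and the arc length of each cap is measured from its own pole, their values of $H'(\ell)$ are opposite. By \eqref{Fstar} they have the same $F_*$, and by Theorem \ref{spiral} they coincide. Thus $\Sigma$ is symmetric and $H'(\ell)=0$, that is, $m(\ell)=0$. Since $r_*m(\ell)=-2\int_0^\ell rh\,ds$, this is \eqref{halves}.

Conversely, by Lemmas \ref{regular} and \ref{cap}, every cap with $m(\ell)=0$ generates an embedded Helfrich sphere with $H=-1-h<0$. The condition $m(\ell)=0$ means that
$$\Psi(z_0,0)=(k-1)\pi$$
for some integer $k\geq2$. By Theorem \ref{spiral}, this equation has exactly one solution $z_0$ for each such $k$. On the corresponding cap, $h=\rho\cos\psi$ has $k-1$ zeros, all simple, and $h(\ell)\neq0$. So $r'=zh$ has $2k-1$ zeros on the whole generating curve, all simple, and $k$ of them are maxima of $r$.
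\end{proof}

\section{Examples with Self-Intersections}

By Proposition \ref{closed} and Lemma \ref{cap}, an immersed sphere generated by $\gamma_{z_0}$ is embedded exactly when it meets $\{z=0\}$ in one circle. We now show that the curve can also close after crossing this plane several times.

\begin{theorem}\label{immersed}
Let $c_o\neq0$. For each integer $j\geq1$ there is an axially symmetric, mirror symmetric, immersed Helfrich sphere along whose generating curve $\theta$ varies from $0$ to $(1-2j)\pi$. These spheres are pairwise non-congruent and none is embedded.
\end{theorem}

We obtain them by following $\gamma_{z_0}$ up to the first zero of $p$.

\begin{lemma}\label{shoot}
For every $z_0>0$, the function $p$ has a first zero $s_0$, which depends continuously on $z_0$. Moreover, $\theta(s_0)\to-\infty$ as $z_0\to0$.
\end{lemma}
\begin{proof}
Work on the interval where $p\le0$ and put $u:=p/R$, so that $u(0)=-1$. For $s>0$ we have $|p|<R$ by Proposition \ref{closed}, and so $p+R$ increases. Since $|R'|\le1$, \eqref{id3} gives $r\geq2|z|(R+p)$. As $R\geq R+p$ too, $r$ is bounded below away from the pole. Moreover,
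\begin{equation}\label{u}
u'=\frac{R^2+zp}{R^3}\,p'\,,\qquad\text{so}\qquad 2(1+u)^2\le u'\le\frac{2r}{R}(\kappa-h)\,.
\end{equation}
Thus $u$ reaches zero transversally at a finite $s_0$. This proves the first statement.

The functions $\rho$ and $\psi$ are defined along all of $\gamma_{z_0}$ and satisfy \eqref{polar}. On $(0,s_0]$, \eqref{id2} gives $\theta'<\kappa$ and $\kappa-h>1+m^2/4\geq|m|$. Since $|h|\sin^2\psi\le|m|/2$,
$$\psi'=\kappa-h+h\sin^2\psi\geq\tfrac12(\kappa-h)\,,\qquad |(\log\rho)'|\le|m|\le2\psi'\,.$$
Hence $\rho\geq e^{-2\psi}/z_0$. Also $r|m|=2|p+z|\le4R$, so \eqref{u} yields
$$\frac{du}{d\psi}\le\frac{4r}{R}\le4\min\left\{1,\frac{4z_0e^{2\psi}}{|\sin\psi|}\right\}.$$
Fix an integer $N$. The integral of the right-hand side over $[0,N\pi]$ tends to zero with $z_0$. So, for small $z_0$, the phase reaches $N\pi$ before $s_0$, and $\rho>2$ up to that point. At $\psi=i\pi$ we have $m=0$, and \eqref{con} gives $\sin\theta=r(2+(-1)^i\rho)$. Thus $\sin\theta$ changes sign at least $N$ times. Since $\theta$ crosses multiples of $\pi$ only downwards, $\theta(s_0)<-(N-1)\pi$.
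\end{proof}

\begin{proof}[Proof of Theorem \ref{immersed}]
Write $(r,z)=R(\sin\beta,\cos\beta)$ with $0<\beta<\pi$, and let $\Gamma(z_0)$ be the value of $\theta-\beta$ at $s_0$. The function $\Gamma$ is continuous and tends to $-\infty$ as $z_0\to0$. It vanishes at the initial height of $S_2$, because there $p$ is increasing and is zero on the equator. So $\Gamma(z_0)=-j\pi$ for some $z_0$.

Now $R\sin(\theta-\beta)=zp'$ and $p'(s_0)>0$. Hence $z(s_0)=0$, and then $m(s_0)=0$ because $p(s_0)=0$. Lemma \ref{regular} gives a symmetric Helfrich sphere on which $\theta$ ends at $2\theta(s_0)=(1-2j)\pi$. This value distinguishes the spheres. By Proposition \ref{closed}, it also shows that they are not embedded.
\end{proof}

\begin{rem}
We do not know whether these spheres are unique for each $j$, or whether every axially symmetric Helfrich sphere with self-intersections is mirror symmetric.
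\end{rem}

\section{Examples without Axial Symmetry}

Let $G$ be the symmetry group of a regular triangular prism.

\begin{theorem}\label{three}
For each $c_o>0$ there are infinitely many pairwise non-congruent embedded Helfrich spheres which are invariant under $G$ and are not axially symmetric.
\end{theorem}

We replace the three ends of a constant mean curvature surface by long pieces of caps. We then solve \eqref{ELh} up to two real obstructions, and remove these by adjusting two parameters of the caps. The use of weighted spaces together with the parameters of the ends follows the gluing theory for constant mean curvature surfaces \cite{KMP,MP}.

\subsection{The Core and the Arms}

An unduloid with $H=-1$ has bulges of radius $(1+\varepsilon)/2$ and necks of radius $(1-\varepsilon)/2$, for some $\varepsilon\in[0,1)$. Its \emph{necksize} is $\pi(1-\varepsilon)$. A \emph{triunduloid} is a proper Alexandrov embedded surface with $H=-1$, genus zero and three ends. We use three known results.
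\begin{enumerate}
\item[(T1)] Each end of a triunduloid converges exponentially to an unduloid. The surface has a mirror plane containing the three axes, and its normal is parallel to this plane only along the plane \cite{KKS}.
\item[(T2)] The three necksizes add up to at most $2\pi$. Up to congruence there is exactly one triunduloid $M$ with labeled ends whose necksizes all equal $2\pi/3$ \cite[Main Theorem]{GKS1}.
\item[(T3)] On a triunduloid, the only square integrable solution of $Lu=0$ is $u=0$ \cite{GKKRS}.
\end{enumerate}
By uniqueness, every permutation of the ends of $M$ is induced by an isometry. Together with (T1), this makes $M$ invariant under $G$; it is one of the symmetric surfaces of \cite{GB}. We show in Proposition \ref{embedded} that $M$ is embedded. Place it so that its axes meet at the origin and one of them is the positive $x$-axis. Everything below is $G$-invariant, so we describe it on this end only. If $\vartheta$ is the angle around the axis, invariant functions are $\pi$-periodic in $\vartheta$.

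Let $n\in\mathbb N$ and let $\varepsilon$ be close to $1/3$. By Theorem \ref{spiral} there is a unique $z_0$, continuous in $\varepsilon$, with $\Psi(z_0,\varepsilon)=2\pi n+\pi/2$. By \eqref{con2}, at this phase the cap has $\theta=\pi/2$ and $r=(1+\varepsilon)/2$. Let $1/\delta$ be the height of that parallel. As $n\to\infty$ we have $z_0\to\infty$ uniformly in $\varepsilon$, because $\Psi(z_0,0)>2\pi n$. By \eqref{small},
\begin{equation}\label{delta}
\delta=\rho/\varepsilon\le C/z_0\,.
\end{equation}

Take the part of the cap above this parallel. Lay it along the $x$-axis, pointing away from the origin, with its boundary at $x=b$. We call it the \emph{arm} $A_q$ with parameter $q=(n,\varepsilon,b)$. For $n=\infty$ we put $\delta=0$ and let $A_q$ be the half unduloid starting with the same parallel. The parameter $n$ ranges over the compact space $\mathbb N\cup\{\infty\}$.

We parameterize $A_q$, minus its pole, by $(t,\vartheta)\in[0,\infty)\times\mathbb S^1$, where $ds=-\omega r\,dt$. The constant $\omega=\omega(\varepsilon)$, with $\omega(1/3)=1$, is chosen so that the period in $t$ of the unduloids does not depend on $\varepsilon$. Write a dot for $\omega^{-1}\partial_t$ and put $\zeta=1+\delta(x-b)$, which is $\delta z$ for finite $n$. Then $h=\delta\hat h$, where $\hat h:=\cos\theta/\zeta$, and
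\begin{equation}\label{arm}
\dot r=-r\cos\theta\,,\qquad \dot x=r\sin\theta\,,\qquad \dot\theta=\sin\theta-2r(1+\delta\hat h)\,.
\end{equation}
So $A_q$ depends continuously on $q$, smoothly on compact sets. The end of $M$ is asymptotic to $A_{q_0}$, where $q_0=(\infty,1/3,b_0)$ and $b_0$ may be increased by any number of periods. From now on $q$ is close to $q_0$, the positive constants $c,C$ do not depend on $q$, and $o(1)$ refers to $q\to q_0$.

Let $t_1$ be the value of $t$ at arc length $1/20$ from the pole, with $t_1=\infty$ if $n=\infty$. We use the weights $w_1:=e^{-6t/5}$ and $w_2:=Ww_1$, where
$$W:=r^{-1/20}(\tau+40\delta)^{-19/20}\quad(t\le t_1)\,,\qquad W:=W(t_1)\,\frac{r(t_1)}{r}\quad(t\geq t_1)\,.$$
The factor $W$ compensates for the small necks near the tip of the arm. Note that $w_2$ is comparable to $w_1$ when $n=\infty$.

\begin{lemma}\label{arms}
The functions $\theta$ and $\hat h$ and each of their $t$-derivatives are bounded uniformly in $q$. Moreover:
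\begin{enumerate}
\item[(i)] On $A_q$ we have $r^2L=\omega^{-2}(\partial_t^2+U)+\partial_\vartheta^2$, where $0\le U(t)\le2+o(1)$, and $U\le1/50$ for $t\geq t_1$.
\item[(ii)] For $t\le t_1$ we have $r\sin\theta\geq\tau\geq c\max\{\delta,(1+t)^{-1}\}$.
\item[(iii)] For $i=1,2$, the decay rate $-\partial_t\log w_i$ lies in $[1,4/3]$ for $t<t_1$ and in $[1/6,4/3]$ for $t>t_1$.
\item[(iv)] We have $w_1/r\le Ce^{-t/6}$, $\;w_1/r\le Cw_2$, $\;w_2\le C$ and $\;\delta r^2w_2\le C\delta^{1/20}w_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $0<r<\sin\theta$ and $\zeta\geq1$. The first assertion then follows from \eqref{arm}, as does $|\dot\theta|\le(1+2\delta)\sin\theta$. Hence $U=\omega^2(\dot\theta^2+\sin^2\theta)\le(2+o(1))\sin^2\theta$. Starting from the pole, and as long as $r$ increases, $\tau=2\int rh\,dr\le\delta r^2$. That is, $\sin\theta\le(1+\delta)r$. So $\sin\theta\le1/15$ for $t\geq t_1$, which proves (i).

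By \eqref{id1} and \eqref{delta}, it also follows that
$$\tau(t_1)\geq\frac{2}{z_0}\int_0^{1/20}r\cos^2\theta\,ds\geq c\,\delta\,.$$
Since $-2\delta\le\dot\tau\le0$ and $\tau(0)=(1-\varepsilon^2)/4$, on $[0,t_1]$ we have both $\tau\geq c\delta$ and $\tau\geq1/5-3\delta t$. This gives (ii).

For $t<t_1$ we have $|\dot W|/W\le1/10$, and for $t>t_1$ we have $\dot W/W=\cos\theta$. This gives (iii) and $w_2\le C$. The first bound of (iv) follows from $r\geq r(0)e^{-\omega t}$. On $[0,t_1]$, (ii) gives $40\delta\le\tau+40\delta\le Cr$, so $rW\geq c$ and $\delta r^2W\le C\delta^{1/20}$. Beyond $t_1$, the product $rW$ is constant and $r$ decreases, so both bounds persist.
\end{proof}

For $\mu\in[0,1]$ put $\mathcal J_\mu:=\omega^{-2}(\partial_t^2+\mu U)+\partial_\vartheta^2$, and let $\lVert f(t)\rVert$ be the norm of $f(t,\cdot)$ in $L^2(\mathbb S^1)$.

\begin{lemma}\label{end}
Let $w\in\{w_1,w_2\}$ and $T\geq0$. If $f=O(w)$ is $\pi$-periodic in $\vartheta$ and $|\mathcal J_\mu f|\le Bw$ for $t\geq T$, then
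$$\lVert f(t)\rVert\le C\,w(t)\left(B+\frac{\lVert f(T)\rVert}{w(T)}\right)\qquad(t\geq T)\,,$$
with $C$ independent of $q$, $\mu$ and $T$.
\end{lemma}
\begin{proof}
Let $f_0(t)$ be the mean of $f$ in $\vartheta$. Put $N_0:=((\partial_tf_0)^2+a^2f_0^2)^{1/2}$, with $a=1$ for $t<t_1$ and $a=1/10$ for $t>t_1$. By interpolation $N_0=O(w)$, and
$$|\partial_tN_0|\le\frac{|a^2-\mu U|}{2a}\,N_0+CBw\,.$$
The coefficient of $N_0$ is at most $3/5$ for $t<t_1$ and at most $1/20$ for $t>t_1$. In both ranges it is smaller than the decay rate of $w$ by at least $1/10$. Integrating from infinity gives $N_0\le CBw$.

The function $f-f_0$ contains only Fourier modes of order at least two. Since $4\omega^2-U\geq(7/5)^2$, its norm $N(t)$ satisfies $\partial_t^2N\geq(7/5)^2N-CBw$ in the sense of distributions. As $N$ is bounded, the maximum principle gives
$$N(t)\le N(T)e^{-7(t-T)/5}+CB\int_T^\infty e^{-7|t-t'|/5}\,w(t')\,dt'\,.$$
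The result follows because $|\partial_t\log w|\le4/3<7/5$.
\end{proof}

Write the end of $M$ as the normal graph of a function $\bar f$ over $A_{q_0}$. By (T1), $\bar f$ decays exponentially with its derivatives, and $\mathcal J_1\bar f$ is at least quadratic in them. On an unduloid, the rotationally invariant solutions of $\mathcal J_1f=0$ come from varying $b$ and $\varepsilon$, so they grow at most linearly. Variation of constants for the mean, and the last estimate for the other modes, therefore improve any decay rate $\gamma$ to $\min\{2\gamma,4/3\}$. Hence $\bar f$ and its derivatives are $O(e^{-4t/3})$. We fix $b_0$ so large that the constant in this bound is small for the first four derivatives.

\subsection{Solution up to Two Obstructions}

Let $\xi$ be a cutoff function on $M$ which equals $1$ for $t\geq2$ and vanishes outside $\{t>1\}$. Let $X_M$ be the inclusion of $M$, and let $\nu_M$ and $\nu_q$ be the normals of $M$ and $A_q$. For a function $f$ on $M$ consider the immersion
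$$X_q(f):=(1-\xi)\left(X_M+f\nu_M\right)+\xi\left(A_q+(\bar f+f)\nu_q\right).$$
Let $\mathcal C^k_i$ be the space of $G$-invariant functions on $M$ whose $\mathcal C^{k,1/2}$ norm on $[t,t+1]\times\mathbb S^1$ is $O(w_i(t))$. Its norm is the best constant in this bound plus the $\mathcal C^{k,1/2}$ norm outside $\{t>1\}$.

Put $\hat r:=1-\xi+\xi r$. For small $f\in\mathcal C^2_1$ and any $g\in\mathcal C^2_2$, set $v:=\xi\hat h+g$ and
$$\mathcal M_q(f):=2\hat r^2\left(H+1+\delta\xi\hat h\right),\qquad
\mathcal N_q(f,g):=\hat r^2\left(Lv-2\delta(1+\delta v)v^2\right),$$
where $H$ and $L$ belong to $X_q(f)$. We will solve
\begin{equation}\label{glue}
\mathcal M_q(f)+2\delta\hat r^2g=\lambda_1\chi\,,\qquad \mathcal N_q(f,g)=\lambda_2\chi\,,
\end{equation}
for $f$, $g$ and $\lambda_1,\lambda_2\in\mathbb R$, with a suitable fixed function $\chi$. If $\lambda_1=\lambda_2=0$, the first equation says that $h=\delta v$, and the second then gives \eqref{ELh}.

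For $t\geq2$, the surface is the normal graph of $\phi:=\bar f+f$ over $A_q$. Let $j^2\phi$ be the $2$-jet of $\phi$ in $(t,\vartheta)$. Divide the first and second derivatives of the immersion by $r$, and express them in the principal frame of $A_q$. By \eqref{arm}, the results are affine in $j^2\phi/r$, with coefficients depending only on $\omega$, $\theta$ and the derivatives of $\theta$. So $rH$ and the coefficients of $r^2L$ are smooth functions of $t$ and $j^2\phi/r$, with uniform bounds while $j^2\phi/r$ is small. Both $\mathcal M_q$ and $\mathcal N_q$ vanish there when $\phi=g=0$, because $A_q$ is a Helfrich surface.

Let $P_1:=d\mathcal M_q(0)$, and let $P_2$ be the operator $\hat r^2L$ of $X_q(0)$. By the preceding paragraph and Lemma \ref{arms}(iv), on the end the coefficients of $P_i-\mathcal J_1$ are $O(e^{-t/6})$ in $\mathcal C^1$. For the same reasons, $\mathcal M_q$ takes values in $\mathcal C^0_1$, $\mathcal N_q$ takes values in $\mathcal C^0_2$, and
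\begin{equation}\label{est}
\begin{gathered}
\lVert\mathcal M_q(0)\rVert=o(1)\,,\qquad \lVert d\mathcal M_q(f)-P_1\rVert\le C\lVert f\rVert\,,\qquad \lVert\delta\hat r^2g\rVert_{\mathcal C^0_1}\le C\delta^{1/20}\lVert g\rVert\,,\\
\lVert\mathcal N_q(0,0)\rVert\le C\,,\qquad \lVert d_f\mathcal N_q\rVert\le C(1+\lVert g\rVert)\,,\\
\lVert d_g\mathcal N_q-P_2\rVert\le C\lVert f\rVert+C\delta(1+\lVert g\rVert)^2\,.
\end{gathered}
\end{equation}
For the first of these estimates, note that $\mathcal M_q(0)\to0$ on compact sets and that it is uniformly $O(e^{-4t/3})$, which decays faster than $w_1$.

\begin{lemma}\label{linear}
There is $\chi\in\mathcal C^0_1$ such that, for $q$ near $q_0$ and $i=1,2$, the map $(f,\lambda)\mapsto P_if-\lambda\chi$ is an isomorphism from $\mathcal C^2_i\times\mathbb R$ onto $\mathcal C^0_i$, with inverse bounded uniformly in $q$.
\end{lemma}
\begin{proof}
Let $\Delta_0$ be the Laplacian of a $G$-invariant metric on $M$ equal to $\omega^2dt^2+d\vartheta^2$ on the ends, and let $P:=(1-\mu)\Delta_0+\mu P_i$. For $t\geq T$ we have $|\mathcal J_\mu f|\le(\lVert Pf\rVert+Ce^{-T/6}\lVert f\rVert)w_i$. Apply Lemma \ref{end} and the Schauder estimates, and fix $T$ large enough to absorb the last term. We obtain a compact set $M_0\subset M$ such that, uniformly in $q$ and $\mu$,
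\begin{equation}\label{apriori}
\lVert f\rVert_{\mathcal C^2_i}\le C\Big(\lVert Pf\rVert_{\mathcal C^0_i}+\max_{M_0}|f|\Big).
\end{equation}
So these operators are semi-Fredholm, and $P_i$ has the same index as $\Delta_0$.

The operator $\Delta_0$ is injective by the maximum principle, and every function in its range has integral zero. Conversely, suppose that $f_1\in\mathcal C^0_i$ has integral zero. The surface is conformally a sphere with three punctures. On this sphere, $\Delta_0f=f_1$ is a Poisson equation whose right-hand side is integrable to a power greater than one. It has a continuous $G$-invariant solution. Since $G$ permutes the punctures transitively, we can normalize it to vanish at all three. On the end, its mean $f_0$ tends to zero and $\partial_t^2f_0=O(w_i)$, so $f_0=O(w_i)$. The other modes are $O(w_i)$ by the second part of the proof of Lemma \ref{end}, which uses only boundedness. Thus $f\in\mathcal C^2_i$, and the index is $-1$.

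At $q=q_0$ we have $P_2f=\hat r^2Lf$ and $P_1f=\hat r^2L(af)$ on $M$, where $a=1-\xi+\xi\,\nu_{q_0}\cdot\nu_M>0$. These operators have the same range, and they are injective by (T3). Choose $\chi\in\mathcal C^0_1$ outside this range.

Suppose that there are $q\to q_0$ and pairs $(f,\lambda)$ of norm one with $\lVert P_if-\lambda\chi\rVert\to0$. A subsequence converges on compact sets to a solution in $\mathcal C^2_1\times\mathbb R$ of $P_if=\lambda\chi$ at $q_0$. By \eqref{apriori} this limit is nonzero, which contradicts the choice of $\chi$. So the maps in the statement are uniformly bounded below. They have index zero, and hence they are onto.
\end{proof}

\begin{lemma}\label{solve}
For $q$ near $q_0$, system \eqref{glue} has a solution $(f,g,\lambda_1,\lambda_2)$ with $\lVert f\rVert=o(1)$, such that $Z_q:=X_q(f)$ has the following properties.
\begin{enumerate}
\item[(i)] The numbers $\lambda_1,\lambda_2$ depend continuously on $q$. For $n=\infty$, the pair $(f,\lambda_1)$ depends smoothly on $(\varepsilon,b)$.
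\item[(ii)] If $n=\infty$ and $\lambda_1=0$, then $Z_q$ is an embedded triunduloid.
\item[(iii)] If $n<\infty$ and $\lambda_1=\lambda_2=0$, then the closure of $Z_q$ is a smooth embedded Helfrich sphere.
\end{enumerate}
\end{lemma}
\begin{proof}
Using Lemma \ref{linear}, define $(f,g)\mapsto(\tilde f,\tilde g)$ by
$$P_1\tilde f-\lambda_1\chi=P_1f-\mathcal M_q(f)-2\delta\hat r^2g\,,\qquad P_2\tilde g-\lambda_2\chi=P_2g-\mathcal N_q(f,g)\,.$$
On the set $\{\lVert f\rVert\le a,\ \lVert g\rVert\le B\}$, estimates \eqref{est} give $\lVert\tilde f\rVert\le C\lVert f\rVert^2+o(1)$ and $\lVert\tilde g\rVert\le C+Ca(1+B)+o(1)$. The partial Lipschitz constants of the map are bounded by
$$\begin{pmatrix}Ca&o(1)\\ C(1+B)&Ca+o(1)\end{pmatrix}.$$
Choose $B$ large, then $a$ small, and then $q$ close to $q_0$. The map preserves the set, and it is a contraction for the norm $\lVert f\rVert+a\lVert g\rVert$. Its unique fixed point solves \eqref{glue} and has $\lVert f\rVert=o(1)$.

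If a sequence of parameters converges to $q$, a subsequence of the solutions converges on compact sets to a solution for $q$ in the same set. By uniqueness, $\lambda_1$ and $\lambda_2$ are continuous. For $n=\infty$, the first equation of \eqref{glue} does not involve $g$. For $t\geq2$ it depends on $(\varepsilon,b)$ only through $\omega$ and the functions $r,\theta$, whose period is fixed. So it depends smoothly on $(\varepsilon,b)$ in the weighted norms, and the implicit function theorem completes the proof of (i).

We next check that $Z_q$ is embedded. For $t\geq2$ we have $|\phi|<r$, so each meridian stays in its own half-plane. Along it, the axial coordinate $x+\phi\cos\theta$ has derivative $\omega r\sin\theta+O(w_1)$. By Lemma \ref{arms}(ii), this is positive on $[T,t_1]$ for some fixed $T$. For $t\geq t_1-1$, the arm is close to a piece of a unit sphere, and the distance $r+\phi\sin\theta$ to the axis decreases strictly because $w_1/r$ is small. Also $x(t_1)-x(t_1-1)\geq c$, so the parts $t\geq t_1$ and $T\le t\le t_1-1$ do not meet. Thus the three parts $t\geq T$ are embedded. They lie within distance $2$ of their axes, so they are disjoint for large $T$. On any fixed compact set, $Z_q$ is $\mathcal C^1$ close to the embedding $X_M$. Therefore $Z_q$ is embedded for $q$ near $q_0$, and (ii) follows.

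For (iii) it remains to consider the poles, since elliptic regularity applies elsewhere. Near a pole, $r$ is comparable to $e^{-\omega t}$. Put $\gamma:=6/(5\omega)-1>0$. In smooth coordinates on $A_q$ we have $\nabla^k\phi=O(r^{1+\gamma-k})$ and $\nabla^kg=O(r^{\gamma-k})$ for $k\le2$. So the second derivatives of $\phi$ are integrable to a power greater than two, and the mean curvature $-1-\delta v$ is H\"older continuous across the pole. By Schauder theory, $\phi$ has H\"older continuous second derivatives. The bounded function $h$ has bounded Laplacian off the pole by \eqref{ELh}, so \eqref{ELh} holds weakly across it. Bootstrapping between the two equations shows that the surface is smooth.
\end{proof}

\subsection{Removal of the Obstructions}

The last step uses the fact that the necksize of $M$ is maximal.

\begin{proof}[Proof of Theorem \ref{three}]
We first take $n=\infty$, so that $2\hat r^2(H+1)=\lambda_1\chi$ on $Z_q$. Differentiate this identity at a zero of $\lambda_1$. The normal components $u_b$ and $u_\varepsilon$ of $\partial_bZ_q$ and $\partial_\varepsilon Z_q$ satisfy
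\begin{equation}\label{jacobi}
\hat r^2Lu_b=(\partial_b\lambda_1)\chi\,,\qquad \hat r^2Lu_\varepsilon=(\partial_\varepsilon\lambda_1)\chi\,.
\end{equation}
Changing $b$ translates the arm, so $u_b=\cos\theta+O(w_1)=\hat h+O(w_1)$ on the end. We also have $\hat r^2Lv=\lambda_2\chi$. By the Schauder estimates, $u_b-v\in\mathcal C^2_2$. The operator $\hat r^2L$ of $Z_q$ is close to $P_2$, so Lemma \ref{linear} gives $u_b=v$ and
\begin{equation}\label{relation}
\lambda_2=\partial_b\lambda_1\qquad\text{wherever }\lambda_1=0\,.
\end{equation}

At $q_0$ we have $Z_q=X_M$ and $\lambda_1=0$. We claim that $d\lambda_1\neq0$ there. Otherwise $Lu_b=Lu_\varepsilon=0$ on $M$ by \eqref{jacobi}. Up to exponentially small terms, these functions agree on the end with the corresponding variations of the unduloid. At $t=0$, the first of those has value $0$ and derivative $1/3$, and the second has value $1/2$. Their Wronskian is thus a nonzero constant. The three ends contribute equally to Green's identity for $u_b$ and $u_\varepsilon$, which gives a contradiction.

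If $\lambda_1=0$, then $Z_q$ is a triunduloid with necksizes $\pi(1-\varepsilon)$. So $\varepsilon\geq1/3$ by (T2). In the case of equality $Z_q$ is congruent to $M$. The asymptotic bulges of the two surfaces then lie at the same distances from the origin, and so $b=b_0$. It follows that $\partial_b\lambda_1=0$ and $\partial_\varepsilon\lambda_1\neq0$ at $q_0$. The zero set of $\lambda_1$ is thus a smooth graph $\varepsilon=\varepsilon(b)$, with a strict minimum at $b_0$.

Choose $b_-<b_0<b_+$ near $b_0$ with $\varepsilon'(b_-)<0<\varepsilon'(b_+)$. By \eqref{relation}, $\lambda_2=-\varepsilon'(b)\,\partial_\varepsilon\lambda_1$ along the graph. For small $a>0$ consider the curvilinear rectangle
$$b_-\le b\le b_+\,,\qquad |\varepsilon-\varepsilon(b)|\le a\,.$$
The function $\lambda_1$ has strictly opposite signs on the two sides $\varepsilon=\varepsilon(b)\pm a$. The function $\lambda_2$ has strictly opposite signs on the two sides $b=b_\pm$. By Lemma \ref{solve}(i) and compactness, the same holds for all large finite $n$. The Poincar\'e--Miranda theorem then gives a point of the rectangle where $\lambda_1=\lambda_2=0$.

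By Lemma \ref{solve}(iii), we obtain a $G$-invariant embedded Helfrich sphere for every large $n$. These spheres stay within a fixed distance of three half-lines, and their diameters tend to infinity. So infinitely many of them are non-congruent. An axis of revolution would have to be invariant under $G$, and hence orthogonal to the three half-lines. This is impossible for large $n$.
\end{proof}

\section{Appendix. Embeddedness of the Core}

Triunduloids may have self-intersections, so the following fact requires a proof.

\begin{proposition}\label{embedded}
The triunduloid $M$ with necksizes $2\pi/3$ is embedded.
\end{proposition}
\begin{proof}
Let $E_1,E_2,E_3$ be the coordinate vectors, let $\{z=0\}$ be the mirror plane of (T1), and let $M^+$ be the closed upper half of $M$. It is a disc on which the vertical projection is a local homeomorphism. The vertical mirror planes cut it into six congruent pieces. One of them, $Q$, is bounded by three curves:
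\begin{itemize}
\item $c_1\subset\{y=0\}$, running from the center $o$ of $M^+$ out along the end around the positive $x$-axis;
\item $c_2$, lying over a segment in the direction $e=(1/2,\sqrt3/2,0)$ and running from $o$ to $\{z=0\}$;
\item $c_3\subset\{z=0\}$, running from that point out along the same end.
\end{itemize}
We will bound the slope of $c_3$ by means of the conjugate surface.

Identify $\mathbb R^3$ with the imaginary quaternions, and let $J$ be the rotation by $\pi/2$ in the tangent planes, oriented as in \cite{GKS1}. There is a map $\widetilde X:M^+\to\mathbb S^3$ with $d\widetilde X=\widetilde X\,dX_M\circ J$ \cite[Theorem 1.1]{GKS1}. The map $\Pi:=\widetilde XE_3\widetilde X^{-1}$ is constant on each boundary curve and immerses the interior into $\mathbb S^2$. By \cite[Section 3]{GKS1} and \cite[Section 2]{GKS2}, the metric induced by $\Pi$ is as follows. Take a hemisphere with three equally spaced vertices on its boundary, which correspond to the boundary curves of $M^+$. Attach to each of its three edges an infinite chain of spheres slit along that edge.

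The reflections of $M^+$ are isometries of this metric. They preserve the hemisphere, which is the only piece adjacent to all three vertices. Let $\mathbf p:=\Pi(c_3)$. Then $Q\setminus c_3$ consists of a sixth of the hemisphere adjacent to $\mathbf p$, together with the halves nearer to $\mathbf p$ of the slit spheres in one chain. Consequently, $\Pi\neq\pm\mathbf p$ on $Q\setminus c_3$, and $\Pi(o)\cdot\mathbf p=0$.

Consider the unit vector field $Y:=\widetilde X^{-1}\mathbf p\widetilde X$, one of the transplanted Killing fields of \cite{GKKRS}. It satisfies $Y\cdot E_3=\Pi\cdot\mathbf p$ and
\begin{equation}\label{roll}
dY=2\,Y\times(dX_M\circ J)\,.
\end{equation}
So its horizontal part $Y_h$ vanishes in $Q$ exactly on $c_3$, where its conormal derivative is $\pm2\nu$. Hence $Y_h/z$ extends smoothly to $Q$ without zeros, and it is parallel to $\nu$ on $c_3$. Let $\alpha:Q\to\mathbb R$ be a continuous choice of its argument.

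By \eqref{roll}, along a curve of mirror symmetry $Y$ rotates about the normal of the mirror plane. So $Y_h$ is parallel to $e$ along $c_2$, and $Y(o)=\pm e$. Changing the sign of $Y$ if necessary, we take $Y(o)=e$ and $\alpha=\pi/3$ on $c_2$. Along $c_1$ we then have $Y\cdot E_2=\sqrt3/2$, and so $|Y\cdot E_1|\le1/2$. Thus
\begin{equation}\label{angle}
\pi/3\le\alpha\le2\pi/3
\end{equation}
holds on $c_1\cup c_2$. We claim that it holds on $Q$.

Let $\nu_0=\pm\nu$ be the normal for which $J=\nu_0\times{}$, let $Y^\top$ be the tangential part of $Y$, and put $a:=Y\cdot\nu_0$. From \eqref{roll} we compute $\Delta Y=-4Y-4a\nu_0$ and $dY(Y^\top)=2(\nu_0-aY)$. Therefore every component of $Y$ solves the same linear equation
$$\Delta u+2a\,du(Y^\top)+4(1+a^2)u=0\,.$$
Suppose that $\alpha$ has a local extremum $\alpha_0$ at an interior point of $Q$ or of $c_3$. Then $|Y_h|\sin(\alpha_0-\alpha)$ is a component of $Y$ which has one sign near that point and vanishes there with its gradient. By the strong maximum principle and Hopf's lemma, $\alpha$ is constant near the point.

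Now truncate $Q$ along arcs which converge, after translation, to a quarter of a neck circle of the asymptotic unduloid. This quarter circle has length $\pi/6$. Along it, the solution of \eqref{roll} starting at $\pm E_3$ rotates about $E_1$ through the angle $\pi/3$. So in the limit $Y_h/z$ is a nowhere vanishing multiple of $E_2$, and the oscillation of $\alpha$ along the arcs tends to zero. Each arc ends on $c_1$. Applying the maximum principle to the truncated domains proves the claim.

On $c_3$, \eqref{angle} says that the tangent makes an angle of at most $\pi/6$ with the $x$-axis. So the proper function $x$ increases strictly along both $c_1$ and $c_2\cup c_3$, and $c_3$ stays in the half-space $y\le\sqrt3\,x$. Since the vertical projection is a local homeomorphism, $y$ is strictly monotone along the level curves of $x$ in $Q$. Each level set is therefore a single arc from $c_1$ to $c_2\cup c_3$. It follows that $Q$ is a graph over a region of the sector $0\le y\le\sqrt3\,x$, and that it meets the mirror planes only along its boundary. Its twelve images under $G$ lie in different chambers, so $M$ is embedded.
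\end{proof}

\begin{thebibliography}{99}

\bibitem{B} R. Bryant, A duality theorem for Willmore surfaces, \emph{J. Differential Geom.} \textbf{20} (1984), 23--53.

\bibitem{GB} K. Gro\ss e-Brauckmann, New surfaces of constant mean curvature, \emph{Math. Z.} \textbf{214} (1993), 527--565.

\bibitem{GKKRS} K. Gro\ss e-Brauckmann, N. Korevaar, R. Kusner, J. Ratzkin and J. Sullivan, Coplanar $k$-unduloids are nondegenerate, \emph{Int. Math. Res. Not.} (2009), 3391--3416.

\bibitem{GKS1} K. Gro\ss e-Brauckmann, R. Kusner and J. Sullivan, Triunduloids: embedded constant mean curvature surfaces with three ends and genus zero, \emph{J. Reine Angew. Math.} \textbf{564} (2003), 35--61.

\bibitem{GKS2} K. Gro\ss e-Brauckmann, R. Kusner and J. Sullivan, Coplanar constant mean curvature surfaces, \emph{Comm. Anal. Geom.} \textbf{15} (2007), 985--1023.

\bibitem{H} W. Helfrich, Elastic properties of lipid bilayers: theory and possible experiments, \emph{Z. Naturforsch. C} \textbf{28} (1973), 693--703.

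\bibitem{K} E. Kamke, Zur Theorie der Systeme gew\"ohnlicher Differentialgleichungen II, \emph{Acta Math.} \textbf{58} (1932), 57--85.

\bibitem{KKS} N. Korevaar, R. Kusner and B. Solomon, The structure of complete embedded surfaces with constant mean curvature, \emph{J. Differential Geom.} \textbf{30} (1989), 465--503.

\bibitem{KMP} R. Kusner, R. Mazzeo and D. Pollack, The moduli space of complete embedded constant mean curvature surfaces, \emph{Geom. Funct. Anal.} \textbf{6} (1996), 120--137.

\bibitem{LPP} R. L\'opez, B. Palmer and A. P\'ampano, Axially symmetric Helfrich spheres, arXiv:2501.15668.

\bibitem{MP} R. Mazzeo and F. Pacard, Constant mean curvature surfaces with Delaunay ends, \emph{Comm. Anal. Geom.} \textbf{9} (2001), 169--237.

\bibitem{MS} A. Mondino and C. Scharrer, Existence and regularity of spheres minimising the Canham--Helfrich energy, \emph{Arch. Ration. Mech. Anal.} \textbf{236} (2020), 1455--1485.

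\bibitem{NOO} H. Naito, M. Okuda and Z.-C. Ou-Yang, Counterexample to some shape equations for axisymmetric vesicles, \emph{Phys. Rev. E} \textbf{48} (1993), 2304--2307.

\bibitem{PP2} B. Palmer and A. P\'ampano, The Euler--Helfrich functional, \emph{Calc. Var. Partial Differential Equations} \textbf{61} (2022), 79.

\bibitem{PP3} B. Palmer and A. P\'ampano, Symmetry breaking bifurcation of membranes with boundary, \emph{Nonlinear Anal.} \textbf{238} (2024), 113393.

\bibitem{Tu} Z. C. Tu, Axisymmetric membrane shapes in the Willmore and Helfrich models: first integrals and a hyperbolic formulation, arXiv:2606.01001.

\end{thebibliography}

\end{document}
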